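\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\opn}[1]{\| #1 \|_{\mathrm{op}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\title{The Bures--Wasserstein fixed-point iteration\\ has a dimension-free rate}
\author{Claude}
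\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard method for computing the Wasserstein barycenter of Gaussian measures is a fixed-point iteration. Its known linear rate degrades exponentially with the dimension, and dimension-free rates have required changing the method. This paper proves a dimension-free rate for the iteration itself. We lift the barycenter problem to an epigraph, where the iteration becomes the Frank-Wolfe (FW) method, and show that the FW gap bounds the optimality error within a factor $5\kappa$, where $\kappa$ is an averaged condition number of the data. From any positive definite start, $O(\kappa\log(1/\varepsilon))$ iterations therefore reduce the error by a factor $\varepsilon$. The factor $5\kappa$ is optimal up to a constant. We also determine the worst-case asymptotic rate of the iteration exactly.
\end{abstract}

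\section{Introduction}
We consider the \emph{Bures--Wasserstein barycenter} problem
\begin{equation}\label{eq:bary}
  \min_{\Sigma\succeq 0}\quad F(\Sigma):=\E\, W^2(\Sigma,A),
  \qquad
  W^2(\Sigma,A):=\tr\Sigma+\tr A-2\tr(\Sigma^{1/2}A\Sigma^{1/2})^{1/2}.
\end{equation}
Here $A$ ranges over finitely many real positive semidefinite $d\times d$ matrices, and $\E$ is an average with given positive weights. The quantity $W(\Sigma,A)$ is the $2$-Wasserstein distance between the centered Gaussians with covariances $\Sigma$ and $A$, so \eqref{eq:bary} asks for the optimal transport average of Gaussian measures \citep{ac11}. The usual way to solve it is the iteration of \citet{abcm16}:
\begin{equation}\label{eq:FP}\tag{FP}
\begin{gathered}
  \Sigma_{k+1}=T(\Sigma_k)\,\Sigma_k\,T(\Sigma_k),\qquad\text{where}\\
  T(\Sigma):=\E\,T_A(\Sigma),\qquad
  T_A(\Sigma):=\Sigma^{-1/2}(\Sigma^{1/2}A\Sigma^{1/2})^{1/2}\Sigma^{-1/2}.
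\end{gathered}
\end{equation}
It has no parameters, and in experiments it converges quickly even in high dimension.

The theory has not explained this behavior. \citet{cmrs20} proved a linear rate for \eqref{eq:FP}, but their bound on the number of iterations can grow exponentially with $d$. \citet{acgs21} removed the dimension by damping the step, which keeps the smallest eigenvalue of the iterates under control but slows the method down. To our knowledge, it has remained open whether \eqref{eq:FP} itself converges at a dimension-free linear rate.

We show that it does. \citet{ys22} observed that the convex-concave procedure (CCCP) is the Frank-Wolfe (FW) method on an epigraph. Written in terms of a square root of $\Sigma$, Problem~\eqref{eq:bary} is a difference of convex program, and \eqref{eq:FP} is its CCCP. Each step therefore gains at least the FW gap, with no curvature constant to estimate. The task is then to bound the error by the gap, and \emph{this can be done with no lower bound on the eigenvalues of the iterates}.

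\subsection{Main contributions}
Throughout the paper we put
\begin{equation}\label{eq:kappa}
  a:=\E\sqrt{\lmin(A)},\qquad b:=\E\sqrt{\lmax(A)},\qquad \kappa:=b^2/a^2,
\end{equation}
and we assume $a>0$, that is, at least one data matrix is nonsingular. If all the data have their spectra in $[\alpha,\beta]$, then $\kappa\le\beta/\alpha$. Our results are as follows.
\begin{itemize}
\item We prove that the FW gap is at least a $1/(5\kappa)$ fraction of the optimality error at every positive definite $\Sigma\preceq b^2I$ (Theorem~\ref{thm:gap}). Hence, from any positive definite start, every step of \eqref{eq:FP} after the first multiplies the error by at most $1-1/(5\kappa)$. After $O(\kappa\log(2d\kappa))$ steps the factor improves to $1-1/(2\sqrt\kappa)$ (Theorem~\ref{thm:main}).
\item We find the exact worst-case asymptotic rate. If $C\preceq A\preceq\rho C$ for all the data and some $C\succ0$, then the distance to the barycenter eventually contracts by the factor $(\sqrt\rho-1)^2/(\sqrt\rho+1)^2+o(1)$, however ill-conditioned $C$ is (Theorem~\ref{thm:local}).
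\item We give $2\times2$ instances on which \eqref{eq:FP} is the power method. They attain the asymptotic rate, and they show that the one-step factor $1-1/(5\kappa)$ cannot be replaced by $1-27/\kappa$ (Proposition~\ref{prop:lower}).
\end{itemize}
We do not determine the worst-case length of the initial phase; see Section~\ref{sec:disc}.

\subsection{Related work}
\textbf{Barycenters.} The equation $T(\Sigma)=I$ that characterizes the barycenter goes back to \citet{ks94} and \citet{ac11}. \citet{abcm16} introduced \eqref{eq:FP} and proved a descent inequality and convergence, without a rate. \citet{zp19} recognized it as Riemannian gradient descent with unit step and as a form of Procrustes analysis. \citet{bjl19} developed the underlying matrix analysis, including the convexity of $F$.

\citet{cmrs20} introduced the strategy of proving a Polyak--\L ojasiewicz inequality for $F$, which we follow, and the variance inequality that reappears as Theorem~\ref{thm:main}(iii). For data with $\opn{A}\le1$ and $\det A\ge\zeta$, their iteration bound is of order $\zeta^{-2}\log(1/\varepsilon)$. When the spectra lie in $[\alpha,1]$, the number $\zeta$ can be as small as $\alpha^d$.

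The closest work is that of \citet{acgs21}. In its corrected version, it gives $O((\beta/\alpha)^{5/2}\log(1/\varepsilon))$ iterations for a step size of order $\alpha/\beta$. The averaged quantities \eqref{eq:kappa} are also taken from that paper. We further recall a recent proposal to keep the unit step and clip the spectrum back to $[\alpha,\beta]$ after each iteration, which gives the exponent $3/2$. Both approaches modify the method in order to keep $\lmin(\Sigma_k)$ large. Our bound has exponent $1$, applies to the unmodified method, and allows singular data. The earlier rates are reported from memory, and none of our proofs relies on them.

\textbf{FW and CCCP.} FW is due to \citet{fw56} and CCCP to \citet{yr03}. The epigraph reformulation that links them is Proposition~3.1 of \citet{ys22}, and Lemma~\ref{lem:fw} below is the one-step form of their Lemma~2.1. Unit-step linearization of a convex function is also the basis of the generalized power method \citep{jnrs10,lt13}. These general results give sublinear convergence of a stationarity measure. They do not give convergence to a global minimizer, which is the subject of Section~\ref{sec:global}.

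\section{Background on Frank-Wolfe and the Bures--Wasserstein distance}
\subsection{Frank-Wolfe Algorithm}
Let $\phi$ be a concave function and $\Dc$ a closed convex set. Given $\omega_k\in\Dc$ and a supergradient $s_k$ of $\phi$ at $\omega_k$, FW with unit step for $\min_{\omega\in\Dc}\phi(\omega)$ computes
\begin{equation}\label{eq:FW}\tag{FW}
  \omega_{k+1}\in\argmin_{\omega\in\Dc}\ \ip{s_k}{\omega},
  \qquad
  \mathrm{gap}(\omega_k):=\ip{s_k}{\omega_k-\omega_{k+1}}.
\end{equation}

\begin{lemma}\label{lem:fw}
Whenever the minimizer in \eqref{eq:FW} exists, $\phi(\omega_k)-\phi(\omega_{k+1})\ge\mathrm{gap}(\omega_k)$.
\end{lemma}
\begin{proof}
By the supergradient inequality, $\phi(\omega_{k+1})\le\phi(\omega_k)+\ip{s_k}{\omega_{k+1}-\omega_k}$.
\end{proof}

\subsection{The Bures--Wasserstein distance}
We write $\ip{X}{Y}=\tr X^\top Y$, and $\norm\cdot$, $\opn\cdot$, $\norm\cdot_*$ for the Frobenius, operator and nuclear norms. A \emph{factor} of $\Sigma\succeq0$ is a $d\times d$ matrix $X$ with $XX^\top=\Sigma$. The letter $U$ always denotes an orthogonal matrix, and the factors of $\Sigma$ are the matrices $\Sigma^{1/2}U$. We omit the argument of $T_A$ and $T$ when it is clear. Define the convex functions
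\[
  h_A(X):=\norm{A^{1/2}X}_*,\qquad g(X):=\E\,h_A(X).
\]
The following facts are standard \citep[see][]{bjl19}.

\begin{lemma}\label{lem:basic}
Let $X$ be a factor of $\Sigma\succeq0$, and let $A\succeq0$.
\begin{enumerate}
\item[(i)] For every factor $Y$ of $A$, we have $h_A(X)=\max_U\ip{Y}{XU}$ and
\[
  W^2(\Sigma,A)=\norm X^2+\tr A-2h_A(X)=\min_U\norm{Y-XU}^2 .
\]
\item[(ii)] If $\Sigma\succ0$, then $T_AX$ is a factor of $A$. Moreover, $h_A(X)=\ip{T_AX}{X}$ and $h_A(X')\ge\ip{T_AX}{X'}$ for all $X'$. In particular, $T_AX$ is a subgradient of $h_A$ at $X$.
\item[(iii)] If $\Sigma\succ0$, then $A\preceq A'$ implies $T_A\preceq T_{A'}$, and $T_{sA}=\sqrt s\,T_A$ for $s\ge0$. In particular,
\begin{equation}\label{eq:lower}
  T_A\succeq\sqrt{\lmin(A)}\;\Sigma^{-1/2}\qquad\text{and}\qquad T\succeq a\,\Sigma^{-1/2}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\max_U\tr(Y^\top XU)=\norm{Y^\top X}_*$. The matrices $Y^\top X$, $A^{1/2}X$ and $A^{1/2}\Sigma^{1/2}$ have the same singular values, and their sum is $\tr(\Sigma^{1/2}A\Sigma^{1/2})^{1/2}$.

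(ii) Direct multiplication gives $T_A\Sigma T_A=A$. For $Y=T_AX$, the matrix $Y^\top X=X^\top T_AX$ is positive semidefinite, so its nuclear norm equals its trace. The inequality is (i) applied to $X'$, with $U=I$.

(iii) The matrix square root is operator monotone, and $T_I=\Sigma^{-1/2}$.
\end{proof}

\section{The fixed-point iteration via FW}\label{sec:fw}
By Lemma~\ref{lem:basic}(i), Problem~\eqref{eq:bary} is the difference of convex program
\begin{equation}\label{eq:dc}
  \min_X\quad F(XX^\top)=\norm X^2-2g(X)+\E\tr A .
\end{equation}
For $\Sigma\succ0$, write
\[
  \Sigma^+:=T\Sigma T,\qquad \gamma(\Sigma):=\norm{(T-I)\Sigma^{1/2}} .
\]

\begin{prop}\label{prop:fw}
Let $X_0$ be a factor of $\Sigma_0\succ0$, and let $t_0=\norm{X_0}^2$. Apply FW, with the subgradients of Lemma~\ref{lem:basic}(ii), to the following reformulation of \eqref{eq:dc}:
\begin{equation}\label{eq:epi}
  \min_{X,t}\quad t-2g(X)\qquad\text{s.t.}\qquad\norm X^2\le t .
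\end{equation}
Then $t_k=\norm{X_k}^2$, the matrices $\Sigma_k=X_kX_k^\top$ are positive definite and follow \eqref{eq:FP}, and the FW gap at step $k$ equals $\gamma(\Sigma_k)^2$.
\end{prop}
\begin{proof}
Suppose that $X_k$ is invertible and $t_k=\norm{X_k}^2$, and put $Y=T(\Sigma_k)X_k$. The linear minimization step is
\[
  \min_{X,t}\quad t-2\ip{Y}{X}\qquad\text{s.t.}\qquad \norm X^2\le t .
\]
Its unique solution is $X_{k+1}=Y$, $t_{k+1}=\norm Y^2$. Thus $\Sigma_{k+1}=\Sigma_k^+$, and $X_{k+1}$ is invertible by \eqref{eq:lower}. The gap is
\[
  \norm{X_k}^2-\norm Y^2-2\ip{Y}{X_k-Y}=\norm{X_k-Y}^2=\gamma(\Sigma_k)^2 . \qedhere
\]
\end{proof}

This recovers the descent inequality of \citet{abcm16}, together with the known upper bound on the iterates.

\begin{corollary}\label{cor:descent}
For every $\Sigma\succ0$, we have $F(\Sigma)-F(\Sigma^+)\ge\gamma(\Sigma)^2$ and $0\prec\Sigma^+\preceq b^2I$.
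\end{corollary}
\begin{proof}
The objective of \eqref{eq:epi} is concave, so the first claim follows from Lemma~\ref{lem:fw} and Proposition~\ref{prop:fw}. For the second, let $X=\Sigma^{1/2}$. Since $T_AX$ is a factor of $A$, we have $\opn{T_AX}=\sqrt{\lmax(A)}$. Hence the factor $TX$ of $\Sigma^+$ satisfies $\opn{TX}\le b$.
\end{proof}

\section{Dimension-free linear convergence via the FW gap}\label{sec:global}
To turn Corollary~\ref{cor:descent} into a linear rate, we must bound the error by $\gamma(\Sigma)^2$. The obvious attempt is to linearize $F$ at $\Sigma$. This fails when $\Sigma$ has very small eigenvalues, because $T$ is then very large by \eqref{eq:lower}. However, the same inequality shows that each small eigenvalue contributes about $a^2$ to the gap. We will linearize only on the remaining eigenvectors and charge the rest to the gap.

\subsection{A partial linearization}
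In the next identity, the matrix $S$ selects the part of $T_A$ that is linearized.

\begin{lemma}\label{lem:identity}
Let $X$ and $X'$ be factors of $\Sigma\succ0$ and $\Sigma'\succeq0$, and let $T_A=T_A(\Sigma)$. For each $A$ there is an orthogonal $U_A$ such that $\Delta_A:=X-X'U_A$ satisfies, for every symmetric $S$,
\begin{equation}\label{eq:identity}
  2h_A(X')-2h_A(X)=\ip{S}{\Sigma'-\Sigma}-\ip{S\Delta_A}{\Delta_A}-2\ip{(T_A-S)X}{\Delta_A}.
\end{equation}
Consequently,
\begin{equation}\label{eq:bregman}
  F(\Sigma)-F(\Sigma')=\ip{I-T}{\Sigma-\Sigma'}-\E\ip{T_A\Delta_A}{\Delta_A}.
\end{equation}
If $\Sigma\preceq b^2I$, then also
\begin{equation}\label{eq:slack}
  \E\ip{T_A\Delta_A}{\Delta_A}\ge W^2(\Sigma,\Sigma')/\sqrt\kappa .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}, we can choose $U_A$ with $h_A(X')=\ip{T_AX}{X'U_A}$, and we have $h_A(X)=\ip{T_AX}{X}$. So the left side of \eqref{eq:identity} is $-2\ip{T_AX}{\Delta_A}$. Since $X-\Delta_A$ is a factor of $\Sigma'$,
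\begin{equation}\label{eq:expand}
  \Sigma'-\Sigma=-X\Delta_A^\top-\Delta_AX^\top+\Delta_A\Delta_A^\top .
\end{equation}
Pairing with $S$ gives $-2\ip{SX}{\Delta_A}=\ip{S}{\Sigma'-\Sigma}-\ip{S\Delta_A}{\Delta_A}$, which proves \eqref{eq:identity}.

For \eqref{eq:bregman}, take $S=T_A$, average over $A$, and add $\tr(\Sigma-\Sigma')$. For \eqref{eq:slack}, note that $T_A\succeq b^{-1}\sqrt{\lmin(A)}\,I$ by \eqref{eq:lower}, and that $\norm{\Delta_A}\ge W(\Sigma,\Sigma')$ by Lemma~\ref{lem:basic}(i).
\end{proof}

\subsection{The gap bounds the error}
The following inequality is the main step of the paper.

\begin{theorem}\label{thm:gap}
Suppose that $0\prec\Sigma\preceq b^2I$ and $0\preceq\Sigma'\preceq b^2I$. Then
\[
  F(\Sigma)-F(\Sigma')\le5\kappa\,\gamma(\Sigma)^2 .
\]
\end{theorem}
\begin{proof}
Work in an orthonormal eigenbasis of $\Sigma$, so that $X:=\Sigma^{1/2}=\diag(x_1,\dots,x_d)$ with $0<x_j\le b$. Let $X'=\Sigma'^{1/2}$, so $\opn{X'}\le b$. Put
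\[
  J:=\{j: x_j<a/10\},\qquad r:=|J| .
\]
Let $P$ be the coordinate projection onto $J$, and let $Q=I-P$. Both commute with $X$. Define
\[
  G:=Q(I-T)Q,\qquad \gamma_Q:=\norm{GX},\qquad D:=\min_U\norm{X^{-1/2}Q(X-X'U)} .
\]

\emph{Step 1: the gap counts the small eigenvalues.} By \eqref{eq:lower}, the diagonal entries of $(T-I)X$ satisfy
\begin{equation}\label{eq:diag}
  (T_{jj}-1)\,x_j\ge a-x_j .
\end{equation}
For $j\in J$ this exceeds $0.9a$. These $r$ entries lie outside the block $Q(T-I)XQ=-GX$. Therefore
\begin{equation}\label{eq:count}
  \gamma(\Sigma)^2\ge\gamma_Q^2+0.81\,a^2r .
\end{equation}

\emph{Step 2: linearize on the range of $Q$.} Fix $A$ and apply \eqref{eq:identity} with $S=QT_AQ$. By \eqref{eq:lower},
\[
  \ip{S\Delta_A}{\Delta_A}=\ip{T_AQ\Delta_A}{Q\Delta_A}\ge\sqrt{\lmin(A)}\,\norm{X^{-1/2}Q\Delta_A}^2\ge\sqrt{\lmin(A)}\,D^2 .
\]
The remainder in \eqref{eq:identity} involves the matrix
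\[
  N:=(T_A-S)X=P(T_AX)+Q(T_AX)P .
\]
Each of its two summands has rank at most $r$ and operator norm at most $\opn{T_AX}=\sqrt{\lmax(A)}$. Hence $\norm N_*\le2r\sqrt{\lmax(A)}$. The second summand has zero diagonal, so by \eqref{eq:lower},
\[
  \ip NX=\sum_{j\in J}(T_A)_{jj}\,x_j^2\ge\sqrt{\lmin(A)}\sum_{j\in J}x_j .
\]
It follows that
\[
  -2\ip{N}{\Delta_A}=2\ip{N}{X'U_A}-2\ip NX
  \le4rb\sqrt{\lmax(A)}-2\sqrt{\lmin(A)}\sum_{j\in J}x_j .
\]
Insert these bounds in \eqref{eq:identity}, average over $A$, and add $\tr(\Sigma-\Sigma')$. Since $I-QTQ=G+P$, we obtain
\[
  F(\Sigma)-F(\Sigma')\le\ip{G}{\Sigma-\Sigma'}+\ip{P}{\Sigma-\Sigma'}-aD^2+4rb^2-2a\sum_{j\in J}x_j .
\]
Now $\ip P{\Sigma-\Sigma'}\le\sum_{j\in J}x_j^2\le2a\sum_{j\in J}x_j$, and so
\begin{equation}\label{eq:split}
  F(\Sigma)-F(\Sigma')\le\ip{G}{\Sigma-\Sigma'}-aD^2+4rb^2 .
\end{equation}

\emph{Step 3: bound the linear term.} Let $Z=X'U$ attain the minimum that defines $D$, and let $\Delta=X-Z$. Then $\Sigma-\Sigma'=\Delta X^\top+Z\Delta^\top$. Since $G=QG$ is symmetric,
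\[
  \ip{G}{\Sigma-\Sigma'}=\ip{GX}{Q\Delta}+\ip{XGZ}{X^{-1}Q\Delta} .
\]
On the range of $Q$, the eigenvalues of $X$ lie in $[a/10,b]$. Hence $\norm{Q\Delta}\le\sqrt b\,D$ and $\norm{X^{-1}Q\Delta}\le\sqrt{10/a}\,D$. Also $\norm{XGZ}\le\norm{XG}\,\opn Z\le b\,\gamma_Q$. By the Cauchy--Schwarz inequality, followed by maximization over $D$,
\[
  \ip{G}{\Sigma-\Sigma'}-aD^2
  \le\bigl(\sqrt b+b\sqrt{10/a}\,\bigr)\gamma_QD-aD^2
  \le\tfrac14\bigl(\kappa^{1/4}+\sqrt{10\kappa}\,\bigr)^2\gamma_Q^2 .
\]
As $\kappa\ge1$ and $(1+\sqrt{10})^2/4<5$, the right side is at most $5\kappa\gamma_Q^2$.

Finally, $4rb^2=4\kappa a^2r\le5\kappa\cdot0.81\,a^2r$. Thus \eqref{eq:split} is at most $5\kappa(\gamma_Q^2+0.81\,a^2r)$, and \eqref{eq:count} completes the proof.
\end{proof}

\subsection{Convergence rates}
Let $F^\star:=\inf_{\Sigma\succeq0}F(\Sigma)$. Along a run of \eqref{eq:FP}, write $\delta_k:=F(\Sigma_k)-F^\star$ and $\gamma_k:=\gamma(\Sigma_k)$.

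\begin{theorem}\label{thm:main}
Problem~\eqref{eq:bary} has a unique solution $\Sigma_\star$. It satisfies $a^2I\preceq\Sigma_\star\preceq b^2I$ and $T(\Sigma_\star)=I$. Suppose that $\{\Sigma_k\}$ is generated by \eqref{eq:FP} from any $\Sigma_0\succ0$. Then $\delta_1\le\min\{\delta_0,db^2\}$, and the following hold for every $k\ge1$:
\begin{enumerate}
\item[(i)] $\delta_{k+1}\le\bigl(1-\frac1{5\kappa}\bigr)\delta_k$;
\item[(ii)] if $\delta_k\le a^2/(9\kappa)$, then $\delta_{k+1}\le\bigl(1-\frac1{2\sqrt\kappa}\bigr)\delta_k$;
\item[(iii)] $W^2(\Sigma_k,\Sigma_\star)\le\sqrt\kappa\,\delta_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:descent}, one step maps any positive definite matrix into $\{\Sigma'\preceq b^2I\}$ without increasing $F$. Since $F$ is continuous, $F^\star$ is also the infimum of $F$ over this set. For $k\ge1$ the iterate $\Sigma_k$ lies in the set, so Theorem~\ref{thm:gap} and Corollary~\ref{cor:descent} give
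\[
  \delta_k\le5\kappa\gamma_k^2\le5\kappa(\delta_k-\delta_{k+1}) .
\]
This proves (i). It also shows that $\delta_k\to0$ and $\gamma_k\to0$.

Inequality \eqref{eq:diag} implies
\begin{equation}\label{eq:xmin}
  \sqrt{\lmin(\Sigma_k)}\ge a-\gamma_k .
\end{equation}
Let $\Sigma_\star$ be a limit point of the bounded sequence $\{\Sigma_k\}$. Then $F(\Sigma_\star)=F^\star$ and $a^2I\preceq\Sigma_\star\preceq b^2I$. The map $T$ is continuous on positive definite matrices, so $\gamma(\Sigma_\star)=0$, that is, $T(\Sigma_\star)=I$. Applying \eqref{eq:bregman} and \eqref{eq:slack} at $\Sigma_\star$ gives
\[
  F(\Sigma')-F^\star\ge W^2(\Sigma_\star,\Sigma')/\sqrt\kappa\qquad\text{for all }\Sigma'\succeq0 .
\]
This proves uniqueness and (iii).

Next we bound $\delta_1$. Corollary~\ref{cor:descent} gives $\delta_1\le\delta_0$. By Lemma~\ref{lem:basic}(ii), the FW iterate $X_1=T(\Sigma_0)X_0$ satisfies $g(X_1)\ge\norm{X_1}^2$, so $F(\Sigma_1)\le\E\tr A$. The same lemma gives $g(\Sigma_\star^{1/2})=\tr\Sigma_\star$, so $F^\star=\E\tr A-\tr\Sigma_\star$. Hence $\delta_1\le\tr\Sigma_\star\le db^2$.

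It remains to prove (ii). Here $\gamma_k\le\sqrt{\delta_k}\le a/(3\sqrt\kappa)$. By \eqref{eq:xmin},
\[
  \opn{T(\Sigma_k)-I}\le\frac{\gamma_k}{a-\gamma_k}\le\frac1{2\sqrt\kappa}.
\]
Let $X=\Sigma_k^{1/2}$ and $w=W(\Sigma_k,\Sigma_\star)$. Choose $\Delta$ with $\norm\Delta=w$ such that $X-\Delta$ is a factor of $\Sigma_\star$. Then $\Sigma_k-\Sigma_\star=X\Delta^\top+\Delta X^\top-\Delta\Delta^\top$. Now \eqref{eq:bregman} and \eqref{eq:slack} at $\Sigma_k$ give
\[
  \delta_k\le2\gamma_kw+\frac{w^2}{2\sqrt\kappa}-\frac{w^2}{\sqrt\kappa}\le2\sqrt\kappa\,\gamma_k^2 .
\]
Combining this with Corollary~\ref{cor:descent} proves (ii).
\end{proof}

\begin{corollary}\label{cor:count}
Let $\varepsilon\in(0,1)$. From any $\Sigma_0\succ0$, the iterates of \eqref{eq:FP} satisfy
\begin{align*}
  \delta_k&\le\varepsilon\,\delta_0 &&\text{for all } k\ge1+5\kappa\log(1/\varepsilon),\\
  \delta_k&\le\varepsilon\,a^2 &&\text{for all } k\ge2+5\kappa\log(9d\kappa^2)+2\sqrt\kappa\log(1/\varepsilon).
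\end{align*}
\end{corollary}
\begin{proof}
The first bound follows from Theorem~\ref{thm:main}(i). For the second, $\delta_1\le db^2$ and part (i) give $\delta_k\le a^2/(9\kappa)$ at $k=1+\lceil5\kappa\log(9d\kappa^2)\rceil$. Part (ii) applies from then on.
\end{proof}

\section{Sharpness of the rates}\label{sec:sharp}
\subsection{The asymptotic rate}
Near the barycenter, the rate depends only on how the data compare with one another. For $\rho\ge1$, put
\[
  q(\rho):=\left(\frac{\sqrt\rho-1}{\sqrt\rho+1}\right)^2 .
\]

\begin{theorem}\label{thm:local}
Suppose that there is $C\succ0$ with $C\preceq A\preceq\rho C$ for every data matrix $A$. Then
\[
  W(\Sigma^+,\Sigma_\star)\le\bigl(q(\rho)+o(1)\bigr)\,W(\Sigma,\Sigma_\star)\qquad\text{as }\Sigma\to\Sigma_\star .
\]
\end{theorem}
\begin{proof}
In this proof $T_A$ stands for $T_A(\Sigma_\star)$, so $\E\,T_A=I$. Put $s=\sqrt\rho$ and $K=(1+s)^2/(4s)$, and note that $1-1/K=q(\rho)$.

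First we derive a Kantorovich inequality. Let $L=T_C(\Sigma_\star)$. By Lemma~\ref{lem:basic}(iii), the matrix $B_A:=L^{-1/2}T_AL^{-1/2}$ has its spectrum in $[1,s]$. Hence $B_A+sB_A^{-1}\preceq(1+s)I$. Average this using $\E B_A=L^{-1}$, and multiply on both sides by $L^{-1/2}$. The result is
\[
  s\,\E\,T_A^{-1}\preceq(1+s)L^{-1}-L^{-2}\preceq\tfrac14(1+s)^2I,
  \qquad\text{that is,}\qquad \E\,T_A^{-1}\preceq KI .
\]

Let $X_\star=\Sigma_\star^{1/2}$. All the data are positive definite, so $g$ is smooth near $X_\star$, with $\nabla g(X)=T(XX^\top)X$ and $\nabla g(X_\star)=X_\star$. By convexity, its Hessian $\Hc$ at $X_\star$ is a positive semidefinite operator on $d\times d$ matrices. Consider the subspace
\[
  \Vc:=\{HX_\star: H=H^\top\},\qquad\text{for which}\qquad \Vc^\perp=\{X_\star\Omega:\Omega=-\Omega^\top\}.
\]
Differentiating the relation $\nabla g(X_\star U)=X_\star U$ at $U=I$ shows that $\Hc$ is the identity on $\Vc^\perp$. Since $\Hc$ is self-adjoint, it maps $\Vc$ into itself.

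We claim that $\Hc\preceq q(\rho)$ on $\Vc$. Fix a nonzero $V=HX_\star\in\Vc$. For small $t>0$, let $\Sigma(t)$ be the matrix with factor $X_\star+tV$, and let $\delta(t)=F(\Sigma(t))-F^\star$. By \eqref{eq:dc},
\begin{equation}\label{eq:taylor}
  \delta(t)=t^2\bigl(\norm V^2-\ip{V}{\Hc V}\bigr)+o(t^2).
\end{equation}
Apply Lemma~\ref{lem:identity} with $\Sigma=\Sigma_\star$ and $\Sigma'=\Sigma(t)$. It gives $\delta(t)=\E\ip{T_A\Delta_A}{\Delta_A}$, and in particular $\norm{\Delta_A}=O(t)$ for each $A$. The quantity $\ip{H}{\Sigma(t)-\Sigma_\star}$ equals $2t\norm V^2+O(t^2)$ by direct expansion, and it equals $-2\ip{V}{\Delta_A}+O(t^2)$ by \eqref{eq:expand}. Therefore
\[
  t\norm V^2+O(t^2)=-\E\ip{V}{\Delta_A}
  \le\bigl(\E\ip{T_A^{-1}V}{V}\bigr)^{1/2}\delta(t)^{1/2}
  \le\sqrt K\,\norm V\,\delta(t)^{1/2}.
\]
Comparing with \eqref{eq:taylor} as $t\to0$ gives $\ip{V}{\Hc V}\le(1-1/K)\norm V^2$, as claimed.

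Now let $\Sigma$ be close to $\Sigma_\star$, and take its factor $X=T_\Sigma(\Sigma_\star)X_\star$. Then $V:=X-X_\star$ lies in $\Vc$, and $\norm V=W(\Sigma,\Sigma_\star)$ by Lemma~\ref{lem:basic}(i) and (ii). The matrix $\nabla g(X)=X_\star+\Hc V+o(\norm V)$ is a factor of $\Sigma^+$. Hence $W(\Sigma^+,\Sigma_\star)\le\norm{\Hc V}+o(\norm V)\le(q(\rho)+o(1))\norm V$.
\end{proof}

\subsection{Lower bounds via the power method}
Both lower bounds come from one family. Fix $0<a<b$ and positive numbers $p_1,p_2$ with $p_1+p_2=a^2+b^2$ and $p_1p_2\ge a^2b^2$. Give equal weights to the two matrices
\[
  A_\pm=\begin{pmatrix}p_1&\pm c\\ \pm c&p_2\end{pmatrix},\qquad c=\sqrt{p_1p_2-a^2b^2},
  \qquad\text{and put}\qquad M=\begin{pmatrix}p_1&ab\\ ab&p_2\end{pmatrix}.
\]
The eigenvalues of $A_\pm$ are $a^2$ and $b^2$. So the notation agrees with \eqref{eq:kappa}, and Theorem~\ref{thm:local} applies with $\rho=\kappa$.

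Let $X=\diag(x)$, where $x\in\mathbb R^2$ has positive entries. For a $2\times2$ matrix $B\succeq0$, we have $(\tr B^{1/2})^2=\tr B+2\sqrt{\det B}$. This gives $g(X)=\sqrt{x^\top Mx}$. Conjugation by $\diag(1,-1)$ fixes $X$ and exchanges $A_+$ with $A_-$, so $\nabla g(X)$ is diagonal. On these matrices, \eqref{eq:FP} is therefore the power method
\begin{equation}\label{eq:power}
  x^+=\frac{Mx}{\sqrt{x^\top Mx}} .
\end{equation}

\begin{prop}\label{prop:lower}
\begin{enumerate}
\item[(i)] Let $p_1=p_2$ and $\Sigma_0=\diag(9,1)$. Then $W(\Sigma_{k+1},\Sigma_\star)/W(\Sigma_k,\Sigma_\star)\to q(\kappa)$, and
\[
  W(\Sigma_k,\Sigma_\star)\ge\tfrac14(b-a)\,q(\kappa)^k\qquad\text{for all }k\ge1 .
\]
\item[(ii)] Let $\kappa\ge2$ and $p_1=2p_2$. Then there is a matrix $0\prec\Sigma\preceq b^2I$ with
\[
  F(\Sigma^+)-F^\star>\Bigl(1-\frac{27}\kappa\Bigr)\bigl(F(\Sigma)-F^\star\bigr).
\]
\end{enumerate}
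\end{prop}
\begin{proof}
(i) The matrix $M$ has eigenvalues $\mu_1=(b+a)^2/2$ and $\mu_2=(b-a)^2/2$, with eigenvectors $(1,1)/\sqrt2$ and $(1,-1)/\sqrt2$. Let $(y_k,z_k)$ be the coordinates of the $k$th iterate of \eqref{eq:power} in this basis. The start is $x=(3,1)$, so $z_k/y_k=\frac12(\mu_2/\mu_1)^k=\frac12q(\kappa)^k$. For $k\ge1$, formula \eqref{eq:power} also gives
\[
  y_k^2/\mu_1+z_k^2/\mu_2=1 .
\]
Hence $y_k=\sqrt{\mu_1}+O(z_k^2)$, and the iterates converge to $(\sqrt{\mu_1},0)$. By Theorem~\ref{thm:main}, this limit corresponds to $\Sigma_\star$. Between diagonal matrices, $W$ is the Euclidean distance of the square roots. So $W(\Sigma_k,\Sigma_\star)\ge z_k$ and $W(\Sigma_k,\Sigma_\star)/z_k\to1$, which proves the first claim. Since $z_k\le y_k$, the last display also gives $y_k\ge\sqrt{\mu_2/2}=(b-a)/2$. This proves the second claim.

(ii) Here $p_2=(a^2+b^2)/3\le b^2$, and the condition $p_1p_2\ge a^2b^2$ holds because $\kappa\ge2$. Up to an additive constant, $F$ equals $f(x)=\norm x^2-2\sqrt{x^\top Mx}$. Take $x=(t,\sqrt{p_2})$ and let $t\downarrow0$. Then $f(x)\to-p_2$, while $\inf f\le f(\sqrt{p_1},0)=-2p_2$. So the limiting error is at least $p_2$. Moreover $x^+\to(ab/\sqrt{p_2},\sqrt{p_2})$, so
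\[
  f(x^+)\to p_2+\frac{a^2b^2}{p_2}-2\sqrt{p_2^2+4a^2b^2}\ \ge\ -p_2-\frac{3a^2b^2}{p_2}.
\]
In the limit, the step thus removes at most a fraction $3a^2b^2/p_2^2=27a^2b^2/(a^2+b^2)^2<27/\kappa$ of the error. Any sufficiently small $t>0$ proves the claim.
\end{proof}

Part (i) shows that Theorem~\ref{thm:local} is exact, and that the term $\sqrt\kappa\log(1/\varepsilon)$ in Corollary~\ref{cor:count} has the right order for large $\kappa$. Part (ii), combined with Corollary~\ref{cor:descent}, shows that the factor $5\kappa$ in Theorem~\ref{thm:gap} is optimal up to a constant.

\section{Implications and Discussion}\label{sec:disc}
\paragraph{Discussion.} Earlier analyses treat a nearly singular iterate as a danger and spend either a function of the dimension or a small step size to exclude it. Theorem~\ref{thm:gap} shows that this is unnecessary. The linear minimization step returns an average of factors of the data, so it moves by about $a$ in every direction where the iterate is nearly singular, and the gap records this movement. Ignoring such a direction costs only $O(b^2)$ in the error bound. The ratio of the two effects is $O(\kappa)$ per direction, and the number of directions cancels.

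\paragraph{Implications.} Neither damping nor clipping is needed for a dimension-free rate. The damped method also inherits a better guarantee. With step size $\eta\in(0,1]$, it replaces a factor $X$ by $(1-\eta)X+\eta TX$, which is FW on \eqref{eq:epi} with step size $\eta$. By concavity it gains at least $\eta\,\gamma(\Sigma)^2$, and it preserves the condition $0\prec\Sigma\preceq b^2I$. From a start that meets this condition, Theorem~\ref{thm:gap} gives the factor $1-\eta/(5\kappa)$ per step. In addition, the gap is a computable stopping criterion. For $k\ge1$ we have $\delta_k\le5\kappa\gamma_k^2$, and $\gamma_k$ is a by-product of the iteration.

\paragraph{Extensions.} The first question left open concerns the initial phase. Our upper bound on its length is $O(\kappa\log(2d\kappa))$, whereas our lower bound on the number of iterations grows only like $\sqrt\kappa$. Proposition~\ref{prop:lower}(ii) shows that a better upper bound cannot come from a uniform one-step estimate on $\{\Sigma\preceq b^2I\}$. It would have to combine several steps.

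The second question is whether the global rate, like the asymptotic one, can be bounded in terms of the relative condition number $\rho$ alone. Such a bound would be a natural route to covariance operators in infinite dimensions, where $a=0$.

Finally, the iteration of \citet{abcm16} is defined for non-Gaussian measures as well. Our proof uses the operator inequality \eqref{eq:lower}, and we do not know a substitute for it in that setting.

\end{document}
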